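\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\title{Denjoy-Carleman Regularity on Maximally Real Submanifolds:\\ the Exact Range of Weights}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\M}{\mathcal{M}}
\newcommand{\Cl}{\mathcal{C}}
\newcommand{\F}{\mathfrak{F}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\del}{\partial}
\newcommand{\bv}{\mathrm{b}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\br}[1]{\langle #1\rangle}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\epsilon}{\varepsilon}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
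\newtheorem{rmk}[thm]{Remark}

\begin{document}
\maketitle

\begin{abstract}
We determine the weight sequences $(M_k)$ for which the Denjoy-Carleman vectors on a smooth maximally real submanifold of $\C^n$ are characterized by almost analytic extensions, or by the decay of the Fourier-Bros-Iagolnitzer transform. The first characterization holds if and only if $M_k/k!$ is equivalent to a log-convex sequence and $M_k\le\exp(C^k)$. The second holds, locally or microlocally, if and only if $M_k\le \exp(Ck^2)$. Outside these ranges no other rate of decay gives a characterization. In particular, a theorem of Braun Rodrigues and da Silva holds without moderate growth, and Dyn'kin's regularity is the exact hypothesis for it.
\end{abstract}

\section{Introduction}

The regularity of a function on $\R^n$ is reflected in how close to holomorphic its extensions to $\C^n$ can be. Let $\M=(M_k)_{k\ge0}$ be a \emph{weight sequence}, that is, a log-convex sequence with $M_0=1$ and $M_k\ge k!$, and put $m_k=M_k/k!$. The sequence is \emph{regular} if $m_1=1$, $(m_k)$ is log-convex, $m_{k+1}\le C^km_k$, and $m_k^{1/k}\to\infty$. For regular sequences Dyn'kin \cite{Dy} proved that the estimates $|\del^\alpha u|\le C^{|\alpha|+1}M_{|\alpha|}$ hold locally exactly when $u$ has local extensions $F$ with $|\bar\del F(x+iy)|\le C^{k+1}m_k|y|^k$ for all $k$.

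Now let $\Sigma\subset\C^n$ be a smooth maximally real submanifold through the origin, and let $X_1,\dots,X_n$ be the vector fields on $\Sigma$ dual to $\mathrm dz_1,\dots,\mathrm dz_n$. A smooth function $u$ is an \emph{$\M$-vector} if $|X^\alpha u|\le C^{|\alpha|+1}M_{|\alpha|}$ locally. Let $\F$ be the F.B.I. transform of Baouendi, Chang and Treves \cite{BCT}, in coordinates in which $\Sigma$ is well positioned (see Sections \ref{sec:classes} and \ref{sec:micro}). Braun Rodrigues and da Silva \cite{BS} proved that if $\M$ is regular and has \emph{moderate growth}, $M_{j+k}\le C^{j+k+1}M_jM_k$, then three properties of a distribution $u$ are equivalent:
\begin{enumerate}
\item[(1)] $u$ is an $\M$-vector near the origin;
\item[(2)] near the origin $u$ has a smooth extension $F$ with $|\bar\del F(z)|\le C^{k+1}m_k\dist(z,\Sigma)^k$ for all $k$;
\item[(3)] for every cut-off $\chi$ there is $C$ such that $|\F[\chi u](z,\zeta)|\le C^{k+1}M_k|\zeta|^{-k}$ for all $k$ and all $(z,\zeta)$ in the real structure bundle over a neighborhood of the origin.\footnote{The local statement in \cite{BS} has $m_k$ here. The microlocal statement there has $M_k$, which is the correct weight.}
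\end{enumerate}
They also proved a microlocal version, again using moderate growth. That hypothesis confines $\M$ below a Gevrey sequence, and they point out that it comes from their technique. We remove it, and we find the exact range of validity of each characterization.

Call two positive sequences \emph{equivalent} if the ratio of their $k$-th terms lies between $C^{-k-1}$ and $C^{k+1}$. The answer involves three conditions:
\begin{enumerate}
\item[(L)] $(m_k)$ is equivalent to a log-convex sequence;
\item[(D)] $M_k\le\exp(Ck^2)$ for some $C$ and all $k$;
\item[(S)] $M_k\le\exp(C^k)$ for some $C$ and all $k$.
\end{enumerate}
A \emph{rate} is a nondecreasing function $\rho\ge0$ on $[0,\infty)$ with $\rho(t)=O(t^k)$ as $t\to0$ for every $k$. A \emph{$\rho$-extension} of $u$ is a smooth function $F$ near $0\in\C^n$ that agrees with $u$ on $\Sigma$ and satisfies $|\bar\del F(z)|\le C\rho(C\dist(z,\Sigma))$ for some $C$. The rate that matters is
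\[
h_1(t)=\inf_{k\ge1}m_kt^{k-1}.
\]
Given $\xi_0\in\R^n\setminus0$, we consider three microlocal properties. Here $\Gamma_j$ are finitely many open convex cones with $\xi_0\cdot\Gamma_j<0$, the $f_j$ are functions of slow growth on wedges with directrix $\Gamma_j$, and $\bv$ denotes the boundary value.
\begin{enumerate}
\item[(a)] Near the origin $u=g+\sum\bv f_j$, where $g$ is an $\M$-vector and the $f_j$ are holomorphic.
\item[(b)] Near the origin $u=\sum\bv f_j$, where $f_j\in\Cl^1$ and $|\bar\del f_j(z+iy)|\le Ch_1(C|y|)$ for $z\in\Sigma$, $y\in\Gamma_j$.
\item[(c)] The estimate in (3) holds in a cone of directions around $\xi_0$.
\end{enumerate}
For regular $\M$, (b) is the definition of microlocal regularity used in \cite{BS}. In the following statements $\Sigma$ is arbitrary but fixed, $\M$ is any weight sequence, and each assertion about $u$ is meant for all distributions $u$.

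\begin{thm}\label{thm:A}
The following are equivalent:
\begin{enumerate}
\item[\rm(i)] $\M$ satisfies {\rm(L)} and {\rm(S)};
\item[\rm(ii)] $u$ is an $\M$-vector near the origin if and only if it has an $h_1$-extension;
\item[\rm(iii)] for some rate $\rho$, $u$ is an $\M$-vector near the origin if and only if it has a $\rho$-extension;
\item[\rm(iv)] $u$ is an $\M$-vector near the origin if and only if {\rm(b)} holds for every $\xi_0$.
\end{enumerate}
When they hold, {\rm(a)} and {\rm(b)} are equivalent for every $\xi_0$.
\end{thm}

\begin{thm}\label{thm:B}
Fix a cut-off $\chi$. The following are equivalent:
\begin{enumerate}
\item[\rm(i)] $\M$ satisfies {\rm(D)};
\item[\rm(ii)] {\rm(1)} is equivalent to {\rm(3)};
\item[\rm(iii)] for some nonincreasing $\omega\ge0$, {\rm(1)} is equivalent to an estimate $|\F[\chi u](z,\zeta)|\le C\omega(|\zeta|/C)$, $|\zeta|\ge1$, on the real structure bundle over a neighborhood of the origin;
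\item[\rm(iv)] {\rm(a)} is equivalent to {\rm(c)} for every $\xi_0$.
\end{enumerate}
\end{thm}

\begin{thm}\label{thm:C}
The weight sequence $\M$ satisfies {\rm(S)} if and only if every $u$ having property {\rm(a)} for all $\xi_0$ is an $\M$-vector near the origin.
\end{thm}

\begin{cor}\label{cor:main}
Properties {\rm(1)}, {\rm(2)}, {\rm(3)} are equivalent if and only if $\M$ is equivalent to a regular sequence or to $(k!)$. In that case {\rm(a)}, {\rm(b)}, {\rm(c)} are equivalent as well.
\end{cor}

For example, $m_k=2^{k(k-1)}$ is regular without moderate growth. For $m_k=\exp(k^3)$ or $m_k=\exp(2^k-1)$ the extension theorem holds and the F.B.I. characterization fails. For $m_k=\exp(k!-1)$ both fail, and the wave front set defined by (a) no longer detects all singularities.

The Gevrey case on general hypo-analytic structures is due to Caetano \cite{Ca} and Braun Rodrigues \cite{BR}. For $\Sigma=\R^n$, F\"urd\"os \cite{Fu} developed the microlocal theory for regular sequences. F\"urd\"os, Nenning, Rainer and Schindl \cite{FNRS} extended it to weight matrices, and determined which Braun-Meise-Taylor classes are described by almost analytic extensions. All these works assume that the class is closed under derivation, which for a weight sequence is (D). As far as we know, the extension theorem beyond (D) and the necessity statements are new even for $\Sigma=\R^n$. Condition (S) is equivalent to the ``shifted moments'' condition introduced by Jim\'enez-Garrido, Miguel-Cantero, Sanz and Schindl in connection with the Borel map; see \cite{MC}.

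In Section \ref{sec:classes} we fix notation and construct extensions under (L) alone. In Section \ref{sec:micro} we prove the microlocal results and the sufficiency of the conditions. Moderate growth is avoided by a Cauchy estimate whose radius depends on the order of differentiation. The range between (D) and (S) is reached through a kernel estimate that loses only logarithms. Section \ref{sec:sharp} proves necessity.

\section{Denjoy-Carleman classes and vectors}\label{sec:classes}

\subsection{Definitions and elementary estimates}

The letters $C,c$ denote positive constants that may change from line to line and never depend on the order $k$ of differentiation. Put $\mu_k=M_k/M_{k-1}$. This sequence is nondecreasing, and $\mu_k\ge M_k^{1/k}\ge\max(1,k/e)$. Since $(k-j)!\,M_j\le M_{k-j}M_j\le M_k$, we have
\begin{equation}\label{eq:mj}
m_j\le2^km_k,\qquad j\le k .
\end{equation}
For $\lambda,t>0$ set
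\[
H(\lambda)=\inf_{k\ge0}M_k\lambda^{-k},\qquad
\sigma_k(t)=\min(m_kt^{k-1},m_{k+1}t^k),\qquad
\ell_k=\log^3(em_{k+1}).
\]
The function $H$ is nonincreasing and rapidly decreasing, $e^{-\lambda}\le H(\lambda)\le1$, and $H(\lambda)=M_k\lambda^{-k}$ on $[\mu_k,\mu_{k+1}]$. Splitting the integral at $t=1/m_{k+1}$ gives
\begin{equation}\label{eq:moment}
\int_0^1\sigma_k(t)\,t^{-k}\log^2(e/t)\dd t\le6m_k\ell_k,\qquad k\ge1 .
\end{equation}

\begin{rmk}\label{rmk:DS}
Since $\mu_k^k\le M_{2k}$, condition (D) is equivalent to $\mu_k\le C^k$, that is, to derivation closedness. This goes back to Mandelbrojt; see \cite{Sc}. Condition (S) is equivalent to $\ell_k\le C^{k+1}$. It is also equivalent to $\log(\mu_{k+1}/\mu_k)\le C^k$: use $\mu_{k+1}/\mu_k\le M_{k+1}$ in one direction, and sum twice in the other.
\end{rmk}

After a biholomorphism, $\Sigma$ is near the origin the image of $Z(x)=x+i\varphi(x)$, with $\varphi$ real and $\varphi(x)=O(|x|^3)$; see \cite[Ch.~IX]{Tr}. Multiplying $\varphi$ by a bump function at a small scale, we may assume that
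\[
\varphi\in\Cl^\infty_c(\R^n;\R^n),\qquad \|\mathrm d\varphi\|\le10^{-2},\qquad\|\mathrm d^2\varphi\|\le10^{-2}.
\]
We fix a small ball $U$ about $0$ on which $\varphi$ has not been changed, and we identify functions on $\Sigma$ with functions of $x$. The ball of radius $r$ about $0$ in $\R^n$ is $B_r$. A \emph{cut-off} is a function in $\Cl_c^\infty(U)$ equal to $1$ near $0$. Distributions are paired with test functions by means of $\mathrm dZ=\det Z_x\dd x$.

The $X_j$ commute and form a frame. They satisfy $\mathrm du=\sum X_ju\dd Z_j$, they act as $\del/\del z_j$ on holomorphic functions, and $\int X_j\phi\dd Z=0$ for $\phi\in\Cl^1_c$. Under a holomorphic change of coordinates the formal series $\sum X^\alpha u(a)(z-a)^\alpha/\alpha!$ transforms by composition. By \eqref{eq:mj}, the notion of $\M$-vector is therefore independent of the coordinates.

\subsection{An extension theorem}

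The next result needs no upper bound on $\M$, and the extension is always $\Cl^\infty$. The method, gluing Taylor polynomials whose degree increases towards $\Sigma$, is that of \cite{Dy,CC,FNRS}.

\begin{thm}\label{thm:ext}
If $\M$ satisfies {\rm(L)}, every $\M$-vector near the origin has an $h_1$-extension.
\end{thm}

\begin{proof}
Passing to an equivalent sequence changes neither the hypothesis nor the conclusion, so let $(m_k)$ be log-convex. Suppose $|X^\alpha u|\le C_1^{|\alpha|+1}M_{|\alpha|}$ on $K=Z(\overline{B_r})$. Put $C_2=10C_1\sqrt n$ and
\[
T_a^l(z)=\sum_{|\alpha|<l}\frac{X^\alpha u(a)}{\alpha!}(z-a)^\alpha,\qquad a\in K,\quad l\ge1 .
\]
Let $a,b\in K$ and $|z-a|,|z-b|\le R$. The homogeneous part of degree $k$ of $T_b^l(z)$ is at most $10^{-k}C_1m_k(C_2R)^k$ in modulus. Join $a$ to $b$ by a path $\gamma$ in $K$ of length at most $4R$. The sum telescopes under differentiation:
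\[
\frac{\mathrm d}{\mathrm ds}T^l_{\gamma(s)}(z)=\sum_j\gamma_j'(s)\sum_{|\alpha|=l-1}\frac{X_jX^\alpha u(\gamma(s))}{\alpha!}(z-\gamma(s))^\alpha .
\]
As $|z-\gamma(s)|\le5R$ and $l\le2^l$, we obtain $|T_a^l(z)-T_b^l(z)|\le C_1m_l(C_2R)^l$. If $m_k^{1/k}$ is bounded, it follows that the Taylor series at the origin converges to a holomorphic extension of $u$.

Otherwise $m_{k+1}/m_k\to\infty$. Let $\kappa(t)$ be the least $l\ge1$ with $m_{l+1}t\ge m_l$. Then $\kappa$ is nonincreasing and tends to $\infty$ as $t\to0$. The sequence $m_kt^k$ decreases for $1\le k\le\kappa(t)$, and $m_{\kappa(t)}t^{\kappa(t)}=th_1(t)$. The two bounds above give
\begin{equation}\label{eq:taylor}
|T_a^l(z)-T_b^{l'}(z)|\le2C_1m_lt^l\qquad\text{if }C_2R\le t\text{ and }1\le l\le l'\le\kappa(t).
\end{equation}
Take a Whitney partition of unity $(\phi_i)$ on $\C^n\setminus K$. Thus $\phi_i$ is supported in the ball with center $c_i$ and radius $d_i/4$, where $d_i=\dist(c_i,K)$, the supports have bounded overlap, and $|\del^\beta\phi_i|\le C_\beta d_i^{-|\beta|}$. Let $a_i\in K$ be nearest to $c_i$. Set
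\[
t_i=4C_2d_i,\qquad P_i=T_{a_i}^{\kappa(t_i)},\qquad F=\sum\phi_iP_i\ \text{ off }K,\qquad F=u\ \text{ on }K .
\]
Fix $z\notin K$, let $d=\dist(z,K)$, and consider only those $i$ with $z\in\operatorname{supp}\phi_i$. Then $3C_2d\le t_i\le6C_2d$, and the ball $\Omega$ with center $z$ and radius $d$ lies within distance $3d$ of $a_i$. If $d_i\ge d_j$, then \eqref{eq:taylor} with $R=3d$ and $t=t_j$ gives $|P_i-P_j|\le2C_1t_ih_1(t_i)$ on $\Omega$. Hence, for any fixed $j$,
\[
|\bar\del F(z)|=\Big|\sum_i\bar\del\phi_i(z)\,(P_i-P_j)(z)\Big|\le Ch_1(6C_2d).
\]
For $z$ near the origin, $d=\dist(z,\Sigma)$.

It remains to prove smoothness. Fix $l$ and let $b\in K$ be nearest to $z$. For small $d$ we have $\kappa(t_i)\ge l$, so \eqref{eq:taylor} gives $|P_i-T_b^l|\le C_ld^l$ on $\Omega$. By Cauchy's estimates, every real derivative of $F-T_b^l$ of order $j<l$ is $O(d^{l-j})$ at $z$. So $F$ is continuous, and all its derivatives extend continuously from $\C^n\setminus K$ to $\C^n$. A real line whose direction $w$ satisfies $|\Im w|>|\Re w|$ meets $K$ at most once, and such directions span $\C^n$ over $\R$. Therefore $F\in\Cl^\infty$.
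\end{proof}

\section{Microlocal regularity in maximally real manifolds}\label{sec:micro}

\subsection{The F.B.I. transform and boundary values}

Write $\br w^2=w\cdot w$, and let $\br\zeta$ be the principal square root of $\br\zeta^2$ when $|\Im\zeta|<|\Re\zeta|$. Put
\[
E(w,\zeta)=e^{i\zeta\cdot w-\br\zeta\br w^2},\qquad\Delta(w,\zeta)=1+i\,w\cdot\zeta/\br\zeta,\qquad J(x)={}^{\mathrm t}Z_x(x)^{-1}.
\]

\begin{defn}
The \emph{real structure bundle} consists of the pairs $(Z(x),J(x)\xi)$ with $\xi\in\R^n$. The \emph{F.B.I. transform} of $u\in\mathcal E'(U)$ is
\[
\F[u](z,\zeta)=\big\langle u,\,(E\Delta)(z-Z(\cdot),\zeta)\big\rangle .
\]
We write $\F[u](x,\xi)$ for its value at $(Z(x),J(x)\xi)$. Property (c) means that there is an open cone $\Cl\ni\xi_0$ such that, for every cut-off $\chi$, one has $|\F[\chi u](x,\xi)|\le C^{k+1}M_k|\xi|^{-k}$ for all $k$, all $\xi\in\Cl$ and all $x$ near $0$.
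\end{defn}

\begin{lemma}\label{lem:kernel}
Let $w=Z(x)-Z(x')$, and let $\zeta$ be $J(x)\xi$ or $J(x')\xi$. For $y\in\C^n$ and $|\alpha|=k$,
\begin{align}
|E(w+y,\zeta)|&\le\exp\big(-\tfrac12|\xi||x-x'|^2-\Im(\zeta\cdot y)+4|\xi||y|^2\big),\label{eq:E1}\\
|\del_w^\alpha E(w,\zeta)|&\le C_0^k\,(k!+|\xi|^k),\qquad C_0=e^6\sqrt n.\label{eq:E2}
\end{align}
If $u\in\mathcal E'(U)$ and $K$ is a compact neighborhood of its support, then for some $C$ and $N$
\begin{equation}\label{eq:E3}
|\F[u](x',\xi)|\le C(1+|x'|)(1+|\xi|)^Ne^{-|\xi|\dist(x',K)^2/2}.
\end{equation}
\end{lemma}

\begin{proof}
Let $s=|x-x'|$. The bounds on $\varphi$ show that $|\zeta-\xi|$ and $|\br\zeta-|\xi||$ are at most $0.02|\xi|$, and that $\Re(\br\zeta\br w^2)\ge0.95|\xi|s^2$. By Taylor's formula $|\zeta\cdot w-\xi\cdot(x-x')|\le0.01|\xi|s^2$. Finally,
\[
|\br\zeta|\,(2|w||y|+|y|^2)\le|\xi|\,(0.4s^2+4|y|^2).
\]
This proves \eqref{eq:E1}. For $|y|\le1$ the last two terms of its exponent add up to at most $6|\xi||y|$. Cauchy's estimates on the ball of radius $\min(1,k/|\xi|)$, where $|E|\le e^{6k}$, give \eqref{eq:E2}. On the ball of radius $(1+|\xi|)^{-1}$ they give \eqref{eq:E3}.
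\end{proof}

By \eqref{eq:E3}, a change of cut-off alters $\F[\chi u](x,\xi)$ by $O(e^{-c|\xi|})$ for $x$ near $0$. Since $e^{-\lambda}\le H(\lambda)$, it suffices to check (3) or (c) for one cut-off. It also suffices to consider $|\xi|\ge1$.

For a bounded measurable $\psi(x',\xi)$ and $\epsilon>0$ define the entire function
\[
A^\epsilon_\psi u(z)=(2\pi^3)^{-n/2}\iint_{\R^{2n}}\psi(x',\xi)\,E(z-Z(x'),\zeta)\,e^{-\epsilon\br\zeta^2}\,\F[u](x',\xi)\,\br\zeta^{n/2}\dd x'\dd\xi,
\]
where $\zeta=J(x')\xi$. On the real structure bundle $\mathrm dz'\wedge\mathrm d\zeta=\mathrm dx'\wedge\mathrm d\xi$. So the inversion formula of \cite[Lemma IX.4.1]{Tr} (see also \cite[Section 3]{BR}) states that, for $U$ small enough,
\begin{equation}\label{eq:inv}
A_1^\epsilon u\to u\ \text{ in }\mathcal D'(U)\text{ as }\epsilon\to0,\qquad u\in\mathcal E'(U).
\end{equation}

Let $V\subset U$ be a ball about $0$. The \emph{wedge} with edge $V$, directrix $\Gamma$ and height $\delta$ is $\{Z(x)+iy:x\in V,\ y\in\Gamma,\ |y|<\delta\}$. A function on it has \emph{slow growth} if it is $O(|y|^{-N})$ for some $N$. Its boundary value is the limit in $\mathcal D'(V)$ as $y\to0$ along a ray of $\Gamma$.

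We work along one ray at a time. For a unit vector $v\in\R^n$ put $D=iv\cdot X$ and $L=\del_t-D$. If $f(x,t)=G(Z(x)+itv)$ with $G\in\Cl^1$, the chain rule gives $|Lf|\le C|\bar\del G|$.

\begin{lemma}\label{lem:stokes}
Let $\delta\le1/2$ and $f\in\Cl^1(V\times(0,2\delta))$. Suppose that $Lf$ is bounded and $\|f\|_N=\sup t^N|f|<\infty$. Then $\bv f=\lim_{t\to0}f(\cdot,t)$ exists in $\mathcal D'(V)$. If $\chi\in\Cl_c^\infty(V)$, $\chi_N=\sum_{j\le N}t^jD^j\chi/j!$, and $G$ is entire, then with $\tilde G=G(Z(x)+itv)$
\begin{equation}\label{eq:stokes}
\langle\bv f,\chi G\rangle=\int(\chi_Nf\tilde G)|_{t=\delta}\dd Z-\int_0^\delta\!\!\int(\chi_NLf+fL\chi_N)\,\tilde G\dd Z\dd t .
\end{equation}
\end{lemma}

\begin{proof}
For $0<s<\delta$ integrate $L\big(\chi_N(x,t)f(x,t+s)\tilde G\big)$ over $V\times(0,\delta)$. The $D$-derivative integrates to zero and $L\tilde G=0$, so \eqref{eq:stokes} holds with $f(x,t+s)$ in place of $f$. Since $L\chi_N=-t^ND^{N+1}\chi/N!$, we can let $s\to0$ by dominated convergence.
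\end{proof}

A \emph{conic symbol} is a function $\psi_0\in\Cl^\infty(\R^n)$ that vanishes for $|\xi|\le1$ and is homogeneous of degree $0$ for $|\xi|\ge2$. The second estimate of the next lemma is what allows us to go beyond (D).

\begin{lemma}\label{lem:main}
In the setting of Lemma \ref{lem:stokes}, let $|Lf|\le\sigma(t)$, $\chi=1$ on $B_{2r}$, $0<a\le1$ and $\delta\le a/4$. Let
\[
S=\{(x',\xi):|x'|\le r,\ |\xi|\ge1,\ v\cdot\Re J(x')\xi\le-2a|\xi|\}.
\]
Then on $S$
\begin{equation}\label{eq:forward}
|\F[\chi\bv f](x',\xi)|\le C|\xi|^{-n/2}\int_0^\delta\sigma(t)e^{-at|\xi|}\dd t+C\|f\|_Ne^{-c|\xi|}.
\end{equation}
If $\psi_0$ is a conic symbol and $\psi=1_{B_r}(x')\psi_0(\xi)$ vanishes outside $S$, then on $U$, for $|\alpha|=k$,
\begin{equation}\label{eq:operator}
|X^\alpha A^\epsilon_\psi(\chi\bv f)|\le C^{k+1}k!\Big(\|f\|_N+\int_0^\delta\sigma(t)\,t^{-k}\log^2(e/t)\dd t\Big).
\end{equation}
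The constants do not depend on $f$, $\sigma$, $v$ or $\epsilon$.
\end{lemma}

\begin{proof}
Write $z'=Z(x')$, $\zeta=J(x')\xi$ and $w=Z(x)+itv$. On $S$, \eqref{eq:E1} with $y=-itv$ gives
\begin{equation}\label{eq:shift}
|E(z'-w,\zeta)|\le e^{-|\xi||x-x'|^2/2-at|\xi|},\qquad0\le t\le\delta .
\end{equation}
Apply \eqref{eq:stokes} to $G=(E\Delta)(z'-\cdot\,,\zeta)$. Since $|x-x'|\ge r$ on the support of $L\chi_N$,
\begin{equation}\label{eq:rep}
\F[\chi\bv f](x',\xi)=R(x',\xi)-\int_0^\delta\!\!\int\chi_NLf\cdot(E\Delta)(z'-w,\zeta)\dd Z\dd t,\qquad|R|\le C\|f\|_Ne^{-c|\xi|}.
\end{equation}
Integrating \eqref{eq:shift} in $x$ proves \eqref{eq:forward}.

Insert \eqref{eq:rep} in the definition of $A_\psi^\epsilon$. By \eqref{eq:E2}, the contribution of $R$ to \eqref{eq:operator} is at most $C^{k+1}k!\|f\|_N$. Up to a constant factor, the rest is $\int_0^\delta\!\int\chi_NLf\cdot\mathcal K(z,w)\dd Z\dd t$, where
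\begin{gather*}
\mathcal K(z,w)=\iint e^{i\zeta\cdot(z-w)}e^{-\br\zeta q}\,s(x',\xi)\dd x'\dd\xi,\\
q=\br{z-z'}^2+\br{z'-w}^2,\qquad s=\psi\,\Delta(z'-w,\zeta)\,e^{-\epsilon\br\zeta^2}\br\zeta^{n/2}.
\end{gather*}
Uniformly in $\epsilon$ we have $|\del_\xi^\beta s|\le C_\beta|\xi|^{n/2-|\beta|}$. Let $z=Z(\tilde x)+y$ with $\tilde x\in U$ and $|y|\le at/12$. Put $Q=|\tilde x-x'|^2+|x-x'|^2+at$. Then $|q|\le CQ$, and by \eqref{eq:E1} and \eqref{eq:shift}
\[
|e^{i\zeta\cdot(z-w)}e^{-\br\zeta q}|=|E(z-z',\zeta)E(z'-w,\zeta)|\le e^{-|\xi|Q/2}.
\]
For fixed $x'$ the operator $\del/\del\zeta_j$ is a linear combination of the $\del/\del\xi_i$ with bounded constant coefficients, and $(z_j-w_j)e^{i\zeta\cdot(z-w)}=-i\del_{\zeta_j}e^{i\zeta\cdot(z-w)}$. Integrate by parts $l$ times. Each derivative of $e^{-\br\zeta q}s$ costs at most a factor $C|\xi|^{-1}(1+|\xi|Q)$, so
\[
|z-w|^l|\mathcal K|\le C\iint_{|\xi|\ge1}|\xi|^{n/2-l}e^{-|\xi|Q/4}\dd x'\dd\xi\le C\int_{|\xi|\ge1}|\xi|^{-l}e^{-at|\xi|/4}\dd\xi .
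\]
The right side is $O(t^{-n})$ for $l=0$ and $O(\log(e/t))$ for $l=n$. As $|z-w|\ge|x-\tilde x|-t$, we get $|\mathcal K|\le C\log(e/t)\,(t+|x-\tilde x|)^{-n}$. Cauchy's estimates in $y$, followed by integration in $x$, yield
\[
\int_V|\del_z^\alpha\mathcal K(Z(\tilde x),Z(x)+itv)|\dd x\le C^{k+1}k!\,t^{-k}\log^2(e/t).
\]
This proves \eqref{eq:operator}.
\end{proof}

The remaining frequencies are handled by the usual decomposition into cones, as in \cite{BCT,BS}.

\begin{lemma}\label{lem:rest}
Let $u\in\mathcal E'(U)$, let $\Cl_0\ni\xi_0$ be an open cone, and let $\psi=1$ on $B_r\times\{\xi\in\Cl_0:|\xi|\ge2\}$. Near the origin $A^\epsilon_{1-\psi}u$ converges in $\mathcal D'$ to $f_0+\sum\bv f_j$. Here $f_0$ is holomorphic near $0\in\C^n$, and the $f_j$ are holomorphic with slow growth on wedges with $\xi_0\cdot\Gamma_j<0$. If $\Cl_0=\R^n\setminus0$, only $f_0$ occurs.
\end{lemma}

\begin{proof}
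If $\theta\notin\Cl_0$ is a unit vector, then $y=\theta-\xi_0/|\xi_0|$ satisfies $y\cdot\theta>0>y\cdot\xi_0$. By compactness, and since $J(0)=I$, the complement of $\Cl_0$ can be partitioned into finitely many measurable cones $\Cl_j$ with the following property. There are open convex cones $\Gamma_j$ and numbers $a>0$, $0<r'\le\min(r,1)$ such that
\[
\xi_0\cdot y<0,\qquad y\cdot\Re J(x')\xi\ge2a|y||\xi|\qquad(y\in\Gamma_j,\ \xi\in\Cl_j,\ |x'|\le r').
\]
We split the integral and use \eqref{eq:E1} and \eqref{eq:E3} on each part.

The part over $|x'|<r'$, $|\xi|<2$ converges to an entire function. If $|x'|\ge r'$ and $|z|\le r'^2/24$, then $|E(z-Z(x'),\zeta)|\le e^{-|\xi||x'|^2/4}$. The function $(1+|x'|)(1+|\xi|)^N|\xi|^{n/2}e^{-|\xi||x'|^2/4}$ is integrable over $|x'|\ge r'$, $\xi\in\R^n$. So this part converges uniformly near $0$ to a holomorphic function.

Let $f_j^\epsilon$ be the part over $|x'|<r'$, $\xi\in\Cl_j$, $|\xi|\ge2$. At $z=Z(x)+iy$ with $y\in\Gamma_j$ and $|y|\le a/4$ we have $|E(z-Z(x'),\zeta)|\le e^{-a|y||\xi|}$. Hence $f_j^\epsilon$ converges locally uniformly on the wedge to a holomorphic $f_j$, and $|f_j^\epsilon|\le C|y|^{-N'}$ with $C,N'$ independent of $\epsilon$. By \eqref{eq:stokes} with $G=1$ and dominated convergence, $f_j^\epsilon|_\Sigma\to\bv f_j$, where the boundary value may be taken along any ray of $\Gamma_j$.
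\end{proof}

\subsection{The microlocal characterizations}

\begin{thm}\label{thm:micro}
Let $\M$ be a weight sequence and $u\in\mathcal D'(U)$.
\begin{enumerate}
\item Each of {\rm(a)} and {\rm(b)} implies {\rm(c)}.
\item Under {\rm(L)}, {\rm(a)} implies {\rm(b)}. Under {\rm(S)}, {\rm(b)} implies {\rm(a)}. Under {\rm(D)}, {\rm(c)} implies {\rm(a)}.
\item If for every $\xi_0$ one of {\rm(a)}, {\rm(b)} holds, then near the origin $u$ is smooth and $|X^\alpha u|\le C^{k+1}M_k\ell_k$, where $k=|\alpha|$.
\end{enumerate}
\end{thm}

\begin{proof}
Suppose that (a) or (b) holds. We claim that there are $V,\delta,N,C$ and finitely many unit vectors $v$ with $v\cdot\xi_0<0$ such that, for each $k\ge1$, $u|_V$ is a sum of boundary values $\bv f$ along these vectors with
\begin{equation}\label{eq:claim}
\|f\|_N\le C^{k+1}m_k,\qquad|Lf|\le C^{k+1}\sigma_k(t).
\end{equation}
The functions $f$ may depend on $k$. For the functions on wedges the claim follows from $h_1(Ct)\le C^k\sigma_k(t)$, $C\ge1$. For the $\M$-vector $g$ take $v=-\xi_0/|\xi_0|$, $\tau=m_k/m_{k+1}$, and
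\[
f=\sum_{j<k}\frac{t^j}{j!}D^jg+\theta(t/\tau)\frac{t^k}{k!}D^kg,
\]
where $\theta$ is a fixed smooth function equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$. Then $\bv f=g$, and the bound on $\|f\|_N$ follows from \eqref{eq:mj}. Moreover,
\[
Lf=(\theta-1)\frac{t^{k-1}}{(k-1)!}D^kg+\frac{\theta'}{\tau}\frac{t^k}{k!}D^kg-\theta\frac{t^k}{k!}D^{k+1}g .
\]
The three terms are supported in $t\ge\tau$, in $\tau\le t\le2\tau$ and in $t\le2\tau$, respectively. Each is therefore at most $C^{k+1}\sigma_k(t)$, and the claim is proved.

Choose $a$, $r_0$ and an open cone $\Cl\ni\xi_0$ such that $v\cdot\Re J(x')\xi\le-2a|\xi|$ for all our vectors $v$ when $|x'|\le r_0$ and $\xi\in\Cl$. Decrease $\delta$ so that $\delta\le a/4$. Let $\chi$ be any cut-off supported in $V$, and let $r\le r_0$ be such that $\chi=1$ on $B_{2r}$. For $|x'|\le r$, $\xi\in\Cl$, $|\xi|\ge1$, estimates \eqref{eq:forward} and \eqref{eq:claim} give
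\[
|\F[\chi u](x',\xi)|\le C^{k+1}m_k\big((k-1)!\,(a|\xi|)^{-k}+e^{-c|\xi|}\big)\le C^{k+1}M_k|\xi|^{-k}.
\]
This proves the first assertion. If $\psi=1_{B_r}\psi_0$, with $\psi_0$ a conic symbol supported in $\Cl$, then \eqref{eq:operator}, \eqref{eq:claim} and \eqref{eq:moment} give
\begin{equation}\label{eq:Apsi}
|X^\alpha A^\epsilon_\psi(\chi u)|\le C^{k+1}M_k\ell_k,\qquad|\alpha|=k,
\end{equation}
uniformly in $\epsilon$. (For $\alpha=0$ use \eqref{eq:claim} with $k=1$.)

For the third assertion, cover the sphere by finitely many such cones, and choose $\chi$ and $r$ suitable for all of them. Take subordinate conic symbols whose sum is $1$ for $|\xi|\ge2$, and let $\psi$ be $1_{B_r}$ times their sum. Then \eqref{eq:Apsi} holds for $\psi$. By Lemma \ref{lem:rest}, $A^\epsilon_{1-\psi}(\chi u)$ tends to a holomorphic function near $0$. The assertion follows from \eqref{eq:inv} and the Arzel\`a-Ascoli theorem.

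We turn to the second assertion. Under (L), Theorem \ref{thm:ext} extends $g$, and restricting the extension to a wedge turns (a) into (b). Under (S) and (b), choose $\psi_0$ equal to $1$ for $|\xi|\ge2$ in a smaller cone $\Cl_0\ni\xi_0$. By \eqref{eq:Apsi} and Remark \ref{rmk:DS}, a subsequence of $A^\epsilon_\psi(\chi u)$ converges to an $\M$-vector. Then \eqref{eq:inv} and Lemma \ref{lem:rest} give (a).

Finally assume (D) and (c). Let $\psi$ be the indicator function of $B_r\times\{\xi\in\Cl:|\xi|\ge1\}$, with $r$ small. Use \eqref{eq:E2}, and the estimate in (c) with the indices $2n$ and $k+2n$:
\[
|X^\alpha A^\epsilon_\psi(\chi u)|\le C^{k+1}(k!\,M_{2n}+M_{k+2n})\int_{|\xi|\ge1}|\xi|^{-3n/2}\dd\xi\le C^{k+1}M_k .
\]
Again \eqref{eq:inv} and Lemma \ref{lem:rest} give (a).
\end{proof}

\begin{proof}[Proof of sufficiency in Theorems \ref{thm:A}, \ref{thm:B} and \ref{thm:C}]
Under (S) we have $\ell_k\le C^{k+1}$. So by the third part of Theorem \ref{thm:micro}, if (a) or (b) holds for every $\xi_0$, then $u$ is an $\M$-vector near the origin. This is the direct half of Theorem \ref{thm:C}.

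Assume (L) and (S). An $\M$-vector has an $h_1$-extension by Theorem \ref{thm:ext}. An $h_1$-extension gives (b) for every $\xi_0$, which in turn implies (1). So (i) implies (ii), (iii) and (iv) in Theorem \ref{thm:A}. Its last statement is contained in Theorem \ref{thm:micro}.

Assume (D), which implies (S). By Theorem \ref{thm:micro}, (a) and (c) are equivalent. Now (1) is equivalent to (a) for all $\xi_0$, and by compactness (3) is equivalent to (c) for all $\xi_0$. So (i) implies (ii) and (iv) in Theorem \ref{thm:B}. Also (ii) implies (iii), with $\omega=H$.
\end{proof}

\section{Necessity of the conditions on the weight}\label{sec:sharp}

\subsection{Test functions}

Our examples are superpositions of exponentials or of poles with aligned phases, in the spirit of the classical extremal functions of Bang. To place them on a curved $\Sigma$ we use
\[
p_\pm(z)=\pm z_1+i\br z^2,\qquad p=p_+ .
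\]
Since $e^{i\lambda p_\pm}=E(z,\pm\lambda e_1)$ and $J(0)=I$, estimate \eqref{eq:E2} applies to these exponentials. From $|\varphi(x)|\le10^{-2}\min(|x|,|x|^2)$ we get, for $y\in\R^n$,
\begin{equation}\label{eq:p}
\Im p_\pm(Z(x)+iy)\ge\tfrac12|x|^2\pm y_1-2|y|^2,\qquad c\le\frac{|p_\pm(Z(x))|}{|x_1|+|x|^2}\le C\quad(x\in U\setminus0).
\end{equation}
For lower bounds we use $p(-ise_1)=-i(s+s^2)$. It shows that
\begin{equation}\label{eq:positive}
(-i)^kX_1^k\,e^{i\lambda p}\big|_0\ge\lambda^k,\qquad(-i)^kX_1^k\,\frac{i}{p+it}\Big|_0\ge\frac{k!}{t^{k+1}}\qquad(\lambda,t>0),
\end{equation}
because the left sides are the $k$-th derivatives at $s=0$ of $e^{\lambda(s+s^2)}$ and $(t-s-s^2)^{-1}$. A cut-off $\chi$ is fixed throughout this section.

\begin{lemma}\label{lem:baire}
Let $\omega_1,\omega_2,\dots$ be nonnegative functions. Suppose that for every $\M$-vector $u$ on $U$ there is $\nu$ with $|\F[\chi u](0,\lambda e_1)|\le\omega_\nu(\lambda)$ for all $\lambda\ge1$. Then for some $\nu$ and $C$ we have $\lambda^{-n/2}H(\lambda)\le C\omega_\nu(\lambda)$ for all large $\lambda$.
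\end{lemma}

\begin{proof}
Consider the Banach space with norm $\|u\|=\sup_\alpha\sup_U|X^\alpha u|/(C_0^{|\alpha|}M_{|\alpha|})$. For each $\nu$, the elements satisfying the $\nu$-th estimate form a closed, convex, symmetric set. By Baire's theorem one of these sets contains a ball about $0$. Thus $|\F[\chi u](0,\lambda e_1)|\le C\|u\|\omega_\nu(\lambda)$ for all $u$ and all $\lambda\ge1$. Take $u=e^{i\lambda p}$. By \eqref{eq:E2}, $\|u\|\le2/H(\lambda)$, while as $\lambda\to\infty$
\[
\F[\chi u](0,\lambda e_1)=\int\chi\,e^{-2\lambda\br Z^2}(1-iZ_1)\dd Z\sim\Big(\frac{\pi}{2\lambda}\Big)^{n/2}.\qedhere
\]
\end{proof}

\subsection{Almost analytic extensions}

\begin{proof}[End of the proof of Theorem \ref{thm:A}]
Assume (iii), or assume (iv) and put $\rho=h_1$. In both cases every function with a $\rho$-extension is an $\M$-vector near the origin. In both cases, too, every $\M$-vector is near the origin a finite sum of boundary values $\bv f$ as in Lemma \ref{lem:stokes}, along directions with $v_1<0$, and with $|Lf|\le C\rho(Ct)$. The sequence
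\[
\gamma_k=1+\int_0^1\rho(t)t^{-k}\dd t
\]
is finite, and it is log-convex by the Cauchy-Schwarz inequality. We compare it with $m_k$ from both sides.

Let $G_0\in\Cl^\infty(\C)$ equal $i/(w+2i)$ for $|w+2i|\ge1$. With $t_j=2^{-j}$ put
\[
G(w)=\sum_{j\ge0}\rho(t_j)\,t_j\,G_0(w/t_j).
\]
The series converges in $\Cl^\infty(\C)$ because $\rho$ is a rate. Its $j$-th term is holomorphic outside the strip $t_j\le-\Im w\le3t_j$. So $\bar\del G=0$ for $\Im w\ge0$, and $|\bar\del G(w)|\le C\rho(-\Im w)$ for $\Im w<0$. By \eqref{eq:p}, $-\Im p(z)\le C\dist(z,\Sigma)$ near $0$. Hence $G\circ p$ is a $\rho$-extension of its restriction $u$ to $\Sigma$, and $u$ is an $\M$-vector near the origin. By \eqref{eq:positive},
\[
|X_1^ku(0)|\ge k!\sum_j\frac{\rho(t_j)t_j^2}{(2t_j)^{k+1}}\ge4^{-k}k!\int_0^1\rho(t)t^{-k}\dd t .
\]
Therefore
\begin{equation}\label{eq:upper}
\gamma_k\le C^{k+1}m_k .
\end{equation}

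Next, \eqref{eq:forward} with small $\delta$, together with \eqref{eq:E3} to change the cut-off, shows that the hypothesis of Lemma \ref{lem:baire} holds with
\[
\omega_\nu(\lambda)=\nu\lambda^{-n/2}\Big(e^{-\lambda/\nu}+\int_0^1\rho(t)e^{-\lambda t/\nu}\dd t\Big).
\]
So for some $\nu$
\[
H(\lambda)\le C\Big(e^{-\lambda/\nu}+\int_0^1\rho(t)e^{-\lambda t/\nu}\dd t\Big)
\]
for large $\lambda$. Since $H\le1$, this holds for all $\lambda>0$ after enlarging $C$. Multiply by $\lambda^{k-1}$, $k\ge1$, and integrate over $(0,\infty)$. The right side gives $C\nu^k(k-1)!\,\gamma_k$. On the left, $H\ge M_k\mu_k^{-k}$ on $(0,\mu_k)$ and $H=M_k\lambda^{-k}$ on $[\mu_k,\mu_{k+1}]$. We obtain
\begin{equation}\label{eq:lower}
m_k\Big(1+k\log\frac{\mu_{k+1}}{\mu_k}\Big)\le C\nu^k\gamma_k .
\end{equation}
By \eqref{eq:upper} and \eqref{eq:lower}, $(m_k)$ is equivalent to $(\gamma_k)$, which is (L). They also give $\log(\mu_{k+1}/\mu_k)\le C^k$, which is (S).
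\end{proof}

\subsection{Decay of the F.B.I. transform}

\begin{proof}[End of the proof of Theorem \ref{thm:B}]
We show that each of (iii) and (iv) implies (D). With $\lambda_j=2^j$ put
\[
u_\lambda=\int_1^2e^{is\lambda p}\dd s,\qquad u=\sum_{j\ge0}\lambda_j^{1/4}H(\lambda_j)\,u_{\lambda_j}.
\]
By \eqref{eq:E2} the series converges in $\Cl^\infty(U)$. Choose $j$ with $\mu_{k+1}/2<\lambda_j\le\mu_{k+1}$. Then \eqref{eq:positive} gives
\begin{equation}\label{eq:big}
|X_1^ku(0)|\ge\lambda_j^{k+1/4}H(\lambda_j)\ge2^{-k-1}M_k\,\mu_{k+1}^{1/4}.
\end{equation}

We now bound the transform of $u$ for $x'$ near $0$ and $|\xi|\ge1$. By \eqref{eq:p}, on $U$
\[
|u_\lambda|\le e^{-\lambda|x|^2/2}\min\Big(1,\frac{2}{\lambda|p|}\Big)\le Ce^{-\lambda|x|^2/2}(\lambda|x_1|)^{-1/2}.
\]
Hence $|\F[\chi u_\lambda]|\le C\|u_\lambda\|_{L^1(U)}\le C\lambda^{-n/2-1/4}$. On the other hand, $u_\lambda$ is entire and is bounded by $e^{C\lambda}$ on any fixed compact set. So \eqref{eq:forward}, with $v=-\xi/|\xi|$, $a=1/4$ and $\sigma=0$, gives $|\F[\chi u_\lambda]|\le Ce^{C\lambda-c|\xi|}$. This is at most $Ce^{-c|\xi|/2}$ when $\lambda\le c'|\xi|$, for a small $c'>0$. Use the first bound for $\lambda_j>c'|\xi|$ and the second for the other $j$. Since $e^{-\lambda}\le H(\lambda)$,
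\begin{equation}\label{eq:small}
|\F[\chi u](x',\xi)|\le C|\xi|^{-n/2}H(c'|\xi|)+Ce^{-c|\xi|/2}\le C|\xi|^{-n/2}H(|\xi|/C).
\end{equation}

Assume (iii). Lemma \ref{lem:baire} with $\omega_\nu(\lambda)=\nu\omega(\lambda/\nu)$ gives $\lambda^{-n/2}H(\lambda)\le C\omega(\lambda/C)$ for large $\lambda$. In particular $\omega$ is everywhere positive. By \eqref{eq:small}, $u$ satisfies the estimate in (iii), so it is an $\M$-vector near the origin.

Assume instead (iv). By \eqref{eq:small}, $u$ satisfies (c), hence (a), for every $\xi_0$. So the third part of Theorem \ref{thm:micro} applies to $u$.

In both cases $|X_1^ku(0)|\le C^{k+1}M_k\ell_k$. As $m_{k+1}\le\mu_{k+1}^{k+1}$, \eqref{eq:big} yields
\[
\mu_{k+1}^{1/4}\le C^{k+1}\log^3(e\mu_{k+1})\le C^{k+1}\mu_{k+1}^{1/8}.
\]
Thus $\mu_{k+1}\le C^{k+1}$, which is (D).
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:main}]
Property (2) says that $u$ has a $\rho$-extension for the rate $\rho(t)=\inf_{k\ge0}m_kt^k$. If (1), (2), (3) are equivalent, Theorems \ref{thm:A} and \ref{thm:B} give (L) and (D). Conversely, under (D) we have $\rho(t)\le th_1(t)$ and $h_1(t)\le C\rho(Ct)$, so $\rho$-extensions and $h_1$-extensions are the same. Hence (L) and (D) imply all the stated equivalences.

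Finally, under (L) we may replace $(m_k)$ by an equivalent log-convex sequence with $m_0=m_1=1$. Then $m_k^{1/k}$ is either bounded or tends to infinity. So (L) and (D) together mean that $\M$ is equivalent to $(k!)$ or to a regular sequence.
\end{proof}

\subsection{Singularities not seen by the wave front set}

\begin{proof}[End of the proof of Theorem \ref{thm:C}]
Let $\eta_+=1$, and let $\eta_-(\lambda)=(-1)^k$ for $\mu_k\le\lambda<\mu_{k+1}$. Put
\[
u_\pm=\int_{\mu_1}^\infty\eta_\pm(\lambda)H(\lambda)\,e^{i\lambda p_\pm}\frac{\mathrm d\lambda}{\lambda}.
\]
These functions are smooth on $U$ by \eqref{eq:E2}. By \eqref{eq:positive}, $|X_1^ku_+(0)|\ge M_k\log(\mu_{k+1}/\mu_k)$. So if $u_+$ is an $\M$-vector near the origin, then (S) holds. It is therefore enough to show that $u_+$ has property (a) for every $\xi_0$.

By \eqref{eq:p}, $u_\pm$ is the boundary value of a bounded holomorphic function on a small wedge around any direction $y$ with $\pm y_1>0$. If $\xi_0$ is not a positive multiple of $e_1$, the direction $y=e_1-\xi_0/|\xi_0|$ gives (a) for $u_+$, with $g=0$. For $\xi_0=e_1$ write $u_+=g+u_-$ and use $y=-e_1$ for $u_-$. It remains to prove that $g=u_+-u_-$ is an $\M$-vector.

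Let $|\alpha|=k\ge1$. We have $H(\lambda)\le M_{k-1}\lambda^{1-k}$ and $H(\lambda)\le M_{k+1}\lambda^{-k-1}$. Thus the integrals of $H(\lambda)\lambda^{k-1}$ over $\lambda\le\mu_k$ and over $\lambda\ge\mu_{k+1}$ are each at most $M_k$. By \eqref{eq:E2}, these two ranges contribute at most $C^{k+1}M_k$ to $X^\alpha g$. The remaining range contributes
\begin{equation}\label{eq:middle}
M_k\int_{\mu_k}^{\mu_{k+1}}\lambda^{-k}\,\del^\alpha\big(e^{i\lambda p_+}-(-1)^ke^{i\lambda p_-}\big)\frac{\mathrm d\lambda}{\lambda}.
\end{equation}
At $z=Z(x)$, $x\in U$,
\[
\lambda^{-k}\del^\alpha e^{i\lambda p_\pm}=e^{i\lambda p_\pm(z)}\;\del_w^\alpha\Big[e^{\pm iw_1}e^{-2z\cdot w-\br w^2/\lambda}\Big]_{w=0}.
\]
Here $\lambda\ge\mu_k\ge k/e$. So on the polydisc $|w_j|\le k$ the bracket differs from $e^{\pm iw_1}$ by at most $C^k(|z|+\lambda^{-1})$. Also $(|z|+\lambda^{-1})|e^{i\lambda p_\pm(z)}|\le C\lambda^{-1/2}$ by \eqref{eq:p}. By Cauchy's estimates, \eqref{eq:middle} is $O(C^kM_k)$ when $\alpha\ne ke_1$. When $\alpha=ke_1$ it equals
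\[
i^kM_k\int_{\mu_k}^{\mu_{k+1}}\big(e^{i\lambda p_+}-e^{i\lambda p_-}\big)\frac{\mathrm d\lambda}{\lambda}+O(C^kM_k).
\]
The last integral vanishes at $x=0$. For $x\ne0$ put $s=|x_1|+|x|^2$, and recall that $\Im p_\pm\ge0$ and $cs\le|p_\pm|\le Cs$. On $\lambda\le1/s$ we have $|e^{i\lambda p_+}-e^{i\lambda p_-}|\le C\lambda s$. On $\lambda\ge1/s$ an integration by parts bounds the integral of each exponential by $Cs/|p_\pm|\le C$. So the integral is bounded uniformly in $k$ and $x$, and $g$ is an $\M$-vector.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BCT} M. S. Baouendi, C. H. Chang and F. Treves, \emph{Microlocal hypo-analyticity and extension of CR functions}, J. Differential Geom. 18 (1983), 331--391.

\bibitem{BR} N. Braun Rodrigues, \emph{An FBI characterization for Gevrey vectors on hypo-analytic structures and propagation of Gevrey singularities}, arXiv:2006.04590.

\bibitem{BS} N. Braun Rodrigues and A. V. da Silva Jr., \emph{Denjoy-Carleman microlocal regularity on smooth real submanifolds of complex space}, arXiv:2207.12017. References are to the version of July 2022.

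\bibitem{Ca} P. Caetano, Ph.D. dissertation on Gevrey classes in hypo-analytic structures, 2000; as quoted in \cite[Section 2]{BR}.

\bibitem{CC} J. Chaumat and A.-M. Chollet, \emph{Surjectivit\'e de l'application restriction \`a un compact dans des classes de fonctions ultradiff\'erentiables}, Math. Ann. 298 (1994), 7--40.

\bibitem{Dy} E. M. Dyn'kin, \emph{Pseudoanalytic extension of smooth functions. The uniform scale}, Amer. Math. Soc. Transl. (2) 115 (1980), 33--58.

\bibitem{Fu} S. F\"urd\"os, \emph{Geometric microlocal analysis in Denjoy-Carleman classes}, Pacific J. Math. 307 (2020), 303--351.

\bibitem{FNRS} S. F\"urd\"os, D. N. Nenning, A. Rainer and G. Schindl, \emph{Almost analytic extensions of ultradifferentiable functions with applications to microlocal analysis}, J. Math. Anal. Appl. 481 (2020); arXiv:1904.07634.

\bibitem{MC} I. Miguel Cantero, \emph{Stability properties and Borel-Ritt theorems in ultraholomorphic classes. An application to a generalized moment problem}, Ph.D. thesis, Universidad de Valladolid.

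\bibitem{Sc} G. Schindl, \emph{On equivalent reformulations of condition derivation closedness}, arXiv:2610.06868.

\bibitem{Tr} F. Treves, \emph{Hypo-Analytic Structures: Local Theory}, Princeton University Press, 1992.

\end{thebibliography}
\end{document}
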